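# Stable cascades and the classification of the scaling limits of Kemp's supertrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the scaling limits of Kemp's multidimensional simply generated trees, in every dimension and with no regularity assumption on the weights or on the scaling. If the rescaled trees converge in the rooted Gromov–Prokhorov sense and the mass of the limit is not concentrated in one point, then the limit is a *stable cascade*: finitely many layers of stable trees, glued onto each other with Poisson–Dirichlet weights. Conversely, every stable cascade is a Gromov–Hausdorff–Prokhorov limit of supertrees. The limit also determines the polynomial exponent in the asymptotic enumeration.

## 1. Introduction and main results

The global shape of a large random tree usually depends very little on the model. Critical Bienaymé–Galton–Watson trees converge to the Brownian tree if the offspring variance is finite [2], and to a stable tree if the offspring law lies in a stable domain of attraction [6].

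Kemp's supertrees [11, 12], obtained by repeatedly grafting a new tree onto every vertex of a tree, behave differently. Stufler [22] showed that they can converge to a bouquet $\mathcal S(\alpha,\theta,s,L)$ of Brownian or stable trees, rescaled by the points of a Poisson–Dirichlet process and joined at their roots. He exhibited several other phases and left the complete phase diagram open. We determine which spaces can occur at all.

Fix $d\ge1$ and formal power series $\phi_i(y)=\sum_{k}\phi_{i,k}y^k$, $1\le i\le d$, with nonnegative coefficients. We require only that, for each $i$, we have $\phi_{i,0}>0$ and $\phi_{i,k}>0$ for some $k\ge2$. The series may diverge.

In a *supertree* every vertex has a level, and the root has level $1$. A vertex of level $i$ has some number $k\ge0$ of ordered children of level $i$ and, if $i<d$, one further child of level $i+1$. Such a vertex contributes the factor $\phi_{i,k}$ to the weight of the supertree. Let $T_i(x)=x\phi_i(T_i(x))$. The series $F_i$ counting supertrees with a root of level $i$ satisfy
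$$F_{d+1}=1,\qquad W_i=zF_{i+1},\qquad F_i=T_i(W_i)=W_i\,\phi_i(F_i).\tag{1.1}$$
Write $F=F_1=\sum_n u_nz^n$ and let $\rho$ be its radius of convergence. If $u_n>0$, let $\mathsf T_n$ be an $n$-vertex supertree drawn proportionally to its weight, equipped with its root, the graph distance and the uniform measure. Kemp's binary supertrees correspond to $\phi_i=(1+y)^2$.

The limits are indexed by exponents
$$0<\alpha_1<\dots<\alpha_{d+1}=1\qquad\text{with}\qquad a_i:=\alpha_{i+1}/\alpha_i\le2.\tag{1.2}$$
Let $s$ be the largest of the gaps $s_i=\alpha_{i+1}-\alpha_i$, and call level $i$ *visible* if $s_i=s$. A *stable cascade* is built level by level. A visible level consists of $a_i$-stable trees, and any other level consists of points. Each piece carries infinitely many rescaled pieces of the next level, with Poisson–Dirichlet masses. Section 2 gives the formal definition.

**Theorem 1.1.** *Let $d$ and the weights be arbitrary. Suppose that, for some numbers $b_n>0$,*
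$$b_n^{-1}\mathsf T_n\xrightarrow{\ d\ }X$$
*in the rooted Gromov–Prokhorov sense. Suppose also that with positive probability the measure of $X$ is not a Dirac mass. Then $X$ is distributed like a stable cascade with at most $d$ visible levels.*

The list cannot be shortened.

**Theorem 1.2.** *Let each $\phi_i$ be the generating function of an aperiodic offspring law $\xi_i$ with mean one. Suppose that either $\xi_i$ has finite variance, in which case put $a_i=2$, or $\mathbb P(\xi_i=k)\sim c_ik^{-1-a_i}$ with $1<a_i<2$. Put $\alpha_i=(a_i\cdots a_d)^{-1}$. Then $n^{-s}\mathsf T_n$ converges in the rooted Gromov–Hausdorff–Prokhorov sense to a stable cascade with exponents $(\alpha_i)$, and all moments of its height converge. Up to a constant factor in the metric, every stable cascade arises in this way.*

The case in which the last gap is strictly the largest is [22, Thm. 5.2]. The other cases give different spaces, which we describe in Section 6.

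In [22], an unusual counting exponent is the hint that the shape is unusual. Our last result shows that the shape forces the exponent.

**Theorem 1.3.** *In the situation of Theorem 1.1, let $\alpha_1$ and $s$ be the first exponent and the largest gap of the limiting cascade. Then $0<\rho<\infty$, $\alpha_1\ge2^{-d}$, and $\sum_{k>n}u_k\rho^k$ is regularly varying with index $-\alpha_1$. Moreover, if $n,n'$ are independent with law proportional to $nu_nz^n$, then $(b_n/b_{n'})(n'/n)^s\to1$ in probability as $z\uparrow\rho$.*

The earlier results we know of all start from regularity assumptions and deduce a limit. This applies to the work on Gibbs partitions and superstructures [4, 21, 22, 23], and to the invariance principles for multitype trees [1, 10, 16]. The multitype Lévy trees of Angtuncio Hernández and Clancy [3] are also glued from single-type trees, under a different conditioning, and are close in spirit to cascades with several visible levels.

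The main difficulty in Theorem 1.1 is that the levels are not recorded in $X$. We pass to Boltzmann supertrees with marked vertices. Their reduced trees have independent, asymptotically exponential edge lengths, like the Poissonian marginals of Lévy trees [7]. Conditioning one pendant edge to be very short forces its surroundings into the last visible level, and this gives access to the hidden structure. The step from independence to power laws is inspired by Lukacs' characterization of the gamma law [15] and by the characterizations of exchangeable Gibbs partitions in [8, 13]. We choose the Boltzmann parameters by a one-sided version of Pólya peaks [5].

We do not give a criterion on arbitrary weights for a limit to exist. Theorem 1.1 also says nothing about limits whose mass sits in one point, or about massless parts of a Gromov–Hausdorff–Prokhorov limit.

### Notation

Limits in $n$ are taken along $\{n:u_n>0\}$. For a rooted metric probability space $X$, we write $\mathrm H(X)$ for its height and $cX$ for the space with distances multiplied by $c$. Thus $0X$ is a point.

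We write $X_m$ for the matrix of distances between the root and $m$ independent samples from the measure of $X$. Rooted Gromov–Prokhorov convergence to a complete separable space means convergence in law of all these matrices, and their laws determine the limit [9]. It is implied by Gromov–Hausdorff–Prokhorov (GHP) convergence.

With $o$ the root, put $(v|w)=\frac12(\mathrm{dist}(o,v)+\mathrm{dist}(o,w)-\mathrm{dist}(v,w))$. In a tree this is the height of the last common ancestor of $v$ and $w$. Finally, $D=z\frac{d}{dz}$.

## 2. Gluing rescaled spaces onto stable trees

### 2.1. Stable cascades

Let $\mathcal T_a$, $1<a\le2$, be the stable tree of mass one with branching mechanism $\lambda^a$. For $0<\beta<\alpha<1$, let $P_1>P_2>\dots$ have the law $\mathrm{PD}(\alpha,-\beta)$ of [20]. Let
$$Z=\Gamma(1-\alpha)\lim_{l\to\infty}lP_l^\alpha\in(0,\infty)$$
be its $\alpha$-diversity.

Let $s>0$. Take a random compact space $Y^0$ and copies $Y^1,Y^2,\dots$ of a random compact space $Y$, all independent of each other and of $(P_l)$. Sample points $p_1,p_2,\dots$ independently from the measure of $Y^0$. We define $\mathcal G(\alpha,\beta,s;Y^0,Y)$ by identifying, for each $l\ge1$, the root of $P_l^sY^l$ with the point $p_l$ of $Z^{s/\alpha}Y^0$. Its root is that of $Y^0$, and its measure is $\sum_lP_l\,\mu_{Y^l}$.

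If $\mathbb E[\mathrm H(Y)^p]<\infty$ for some $p\ge1/s$, then
$$\mathbb E\Big[\sup_{l>L}\big(P_l^s\,\mathrm H(Y^l)\big)^p\Big]\le\mathbb E[\mathrm H(Y)^p]\;\mathbb E\Big[\sum_{l>L}P_l\Big]\longrightarrow0\qquad(L\to\infty).\tag{2.1}$$
In that case the glued space is almost surely compact.

Given exponents as in (1.2), choose $\eta_i>0$ for the visible levels and put $\eta_i=0$ for the others. Define
$$\mathcal C_d=\eta_d\mathcal T_{a_d},\qquad\mathcal C_i=\mathcal G(\alpha_{i+1},\alpha_i,s;\eta_i\mathcal T_{a_i},\mathcal C_{i+1})\quad(i<d).$$
A *stable cascade* is a space $\mathcal C=\mathcal C_1$ of this form, with any number of levels. A positive multiple of a stable cascade is again a stable cascade. The moment condition for (2.1) is verified in Section 3.

### 2.2. Conditioned trees and dilute Gibbs partitions

We use two known results. The first follows from the local limit theorem, from [6], and from [14, Thm. 2].

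**Proposition 2.1.** *Let $\xi$ be an offspring law of index $a$ as in Theorem 1.2. Define $\gamma$ by $\mathbb E[y^\xi]-y\sim\gamma(1-y)^a$ as $y\uparrow1$. Let $\mathsf t$ be a $\xi$-Bienaymé–Galton–Watson tree, and let $\mathsf t_k$ be $\mathsf t$ conditioned on having $k$ vertices. Then $\mathbb P(|\mathsf t|=k)\sim ck^{-1-1/a}$ for some $c>0$, and $\gamma^{1/a}k^{1/a-1}\mathsf t_k\to\mathcal T_a$ in the GHP sense. All moments of $k^{1/a-1}\mathrm H(\mathsf t_k)$ are bounded in $k$.*

Let $0<\beta<\alpha<1$. Let $N,K_1,K_2,\dots$ be independent positive integers with
$$\mathbb P(N=k)\sim ck^{-1-\beta/\alpha},\qquad w_j:=\mathbb P(K_l=j)\sim Aj^{-1-\alpha}/|\Gamma(-\alpha)|.$$
Put $S_k=K_1+\dots+K_k$. Under the conditioning $S_N=n$, write $N_n$ for $N$ and $K_{(1)}\ge K_{(2)}\ge\dots$ for the ranked summands.

**Proposition 2.2** ([21]; see [22, Prop. 3.1 and (3.3), (3.5), (3.6)]). *We have $\mathbb P(S_N=n)\sim c'n^{-1-\beta}$ for some $c'>0$. The variable $N_n/n^\alpha$ converges in law to a positive variable with a density, and $(K_{(l)}/n)_l$ converges in law to $\mathrm{PD}(\alpha,-\beta)$.*

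We need these two limits jointly.

**Lemma 2.3.** *We have $(AN_n/n^\alpha,(K_{(l)}/n)_l)\xrightarrow{d}(Z,(P_l)_l)$. All moments of $N_n/n^\alpha$ are bounded in $n$.*

*Proof.* Let $f_\zeta$ be the density at time $\zeta$ of the subordinator with Laplace exponent $\lambda^\alpha$. Condition on $N_n=k$, where $Ak/n^\alpha\to\zeta\in(0,\infty)$. The first $L$ summands in size-biased order equal $j_1,\dots,j_L$ with probability
$$\frac{k!}{(k-L)!}\,\frac{\mathbb P(S_{k-L}=n-\sum_lj_l)}{\mathbb P(S_k=n)}\prod_{l=1}^L\frac{j_lw_{j_l}}{n-j_1-\dots-j_{l-1}}.$$
Suppose that $j_l/n\to x_l>0$ with $\sum_lx_l<1$. By Gnedenko's local limit theorem, $n^L$ times this probability tends to
$$\zeta^L\,\frac{f_\zeta(1-\sum_lx_l)}{f_\zeta(1)}\prod_{l=1}^L\frac{x_l^{-\alpha}/|\Gamma(-\alpha)|}{1-x_1-\dots-x_{l-1}}.$$
By [18], this is the density of the first $L$ size-biased jumps of the subordinator on $[0,\zeta]$, conditioned to end at $1$. These jumps sum to one and have $\alpha$-diversity $\zeta$, see [19, Ch. 4]. Scheffé's lemma and Proposition 2.2 now give the joint limit.

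For $k\ge n^\alpha$, the local limit theorem also gives
$$\mathbb P(S_k=n)\le\mathbb P(K_1\le n)^{\lfloor k/2\rfloor}\max_j\mathbb P(S_{\lceil k/2\rceil}=j)\le Cn^{-1}e^{-ck/n^\alpha}.$$
In the same range, $\mathbb P(N=k)/\mathbb P(S_N=n)\le Cn^{1-\alpha}$. Hence $\mathbb P(N_n=k)\le Cn^{-\alpha}e^{-ck/n^\alpha}$, which bounds the moments. ∎

## 3. Scaling limits for arbitrary stable indices

*Proof of Theorem 1.2.* Let $\gamma_i$ be the constant of Proposition 2.1 for $\xi_i$. Put $A_{d+1}=1$ and $A_i=(A_{i+1}/\gamma_i)^{1/a_i}$. By (1.1) we have $\gamma_i(1-F_i)^{a_i}\sim1-W_i$ as $z\uparrow1$, and hence
$$1-F_i(z)\sim A_i(1-z)^{\alpha_i}.\tag{3.1}$$
Set $\eta_i=A_i/A_{i+1}$ for the visible levels. Let $\mathsf T_n^{(i)}$ be the random $n$-vertex supertree with a root of level $i$. We show by downward induction on $i$ that, for all $p\ge1$,
$$[z^n]F_i\sim\frac{A_i\,n^{-1-\alpha_i}}{|\Gamma(-\alpha_i)|},\qquad n^{-s}\mathsf T_n^{(i)}\xrightarrow{d}\mathcal C_i,\qquad\sup_n\mathbb E\big[(n^{-s}\mathrm H(\mathsf T_n^{(i)}))^p\big]<\infty.\tag{3.2}$$
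The last two assertions imply that $\mathrm H(\mathcal C_i)$ has finite moments, so (2.1) applies at the next step. The constant in the first assertion is forced by (3.1). For $i=d$, all three follow from Proposition 2.1.

Let $i<d$. A *component* is a vertex of level $i$ together with the supertree of level $i+1$ attached to it. The number $N_n$ of components and their sizes follow the model of Section 2.2, with $\alpha=\alpha_{i+1}$, $\beta=\alpha_i$ and $A=A_{i+1}$. This proves the first assertion.

Given these sizes, the tree of level $i$ is a $\xi_i$-tree conditioned on having $N_n$ vertices. The components are independent of it and of each other, and they are assigned to its vertices uniformly at random. Note that
$$\alpha(1-1/a_i)=s_i,\qquad\gamma_i^{-1/a_i}A_{i+1}^{1/a_i-1}=A_i/A_{i+1}.$$
We rescale by $n^{-s}$ and apply Lemma 2.3, Proposition 2.1 and the induction hypothesis. Jointly, the tree of level $i$ converges to $\eta_iZ^{s/\alpha}\mathcal T_{a_i}$, and the $l$-th largest component converges to an independent copy of $\mathcal C_{i+1}$ scaled by $P_l^s$.

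The attachment points of the $L$ largest components are asymptotically independent uniform vertices, and GHP convergence extends to such marked points [17, Prop. 10]. Truncate by deleting all other components, except for their roots, and moving their mass to the root of the supertree. The truncated supertree then converges to the same truncation of $\mathcal C_i$.

Let $H_l$ be the height of the $l$-th largest component. For $p\ge1/s$, the induction hypothesis gives
$$\mathbb E\Big[\max_{l>L}(n^{-s}H_l)^p\Big]\le C\,\mathbb E\Big[\sum_{l>L}(K_{(l)}/n)^{sp}\Big]\le C\,\mathbb E\Big[\sum_{l>L}K_{(l)}/n\Big].\tag{3.3}$$
The right side tends to $C\,\mathbb E\sum_{l>L}P_l$. So the truncation error vanishes when first $n\to\infty$ and then $L\to\infty$. Together with (2.1), this proves the second assertion.

The tree of level $i$ has a height with $p$-th moment at most $C\,\mathbb E[N_n^{(1-1/a_i)p}]\le C'n^{s_ip}$. Combined with (3.3) for $L=0$, this proves the third assertion.

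It remains to realize a given cascade. After multiplying its metric by a constant, we may assume $\eta_i\ge2$ on all visible levels. Define $A_i$ by $A_i/A_{i+1}=\eta_i$ on visible levels and $A_i/A_{i+1}=2$ on the others. Then $\gamma_i:=A_{i+1}A_i^{-a_i}\le2^{-a_i}<1/a_i$. Therefore
$$\phi_i(y)=y+\gamma_i(1-y)^{a_i}\tag{3.4}$$
generates an offspring law satisfying the hypotheses of the theorem, with the prescribed limit. ∎

## 4. Boltzmann supertrees with marked vertices

In this section the weights are arbitrary, except that we assume $\rho>0$.

### 4.1. Stems and skeletons

Each $F_i$ converges on $[0,\rho)$, because a supertree with a root of level $i$ becomes one with a root of level $1$ by prepending a path of $i-1$ vertices. The inequality $F_i\ge\phi_{i,k}W_iF_i^k$, with $k\ge2$, shows that $\rho<\infty$ and $F_i(\rho)<\infty$.

For $0<z<\rho$, put $\ell_i=DF_i/F_i$ and $\ell_{d+1}=0$. Differentiating (1.1) gives
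$$\kappa_i:=1-W_i\phi_i'(F_i)=\frac{F_i}{W_i}\,\frac{DW_i}{DF_i}\in(0,1),\qquad\ell_i=\frac{1+\ell_{i+1}}{\kappa_i}.\tag{4.1}$$
Each $\kappa_i$ is decreasing in $z$. With $h=\max_i1/\kappa_i$ and $g=D^2F/DF$, we have
$$h\le\ell_1\le(2h)^d,\qquad\ell_i\le\ell_1\le g.\tag{4.2}$$

Under $\mathbf P_{m,z}$ we draw a supertree with $m$ marked vertices $v_1,\dots,v_m$, not necessarily distinct, proportionally to its weight times $z^{\text{size}}$. The normalizing constant is $D^mF(z)$. Given that the size is $n$, we obtain $\mathsf T_n$ with independent uniform marks. The mean size under $\mathbf P_{1,z}$ is $g(z)$.

We decompose this law using Faà di Bruno's formula twice. First,
$$D^mF_i=\sum_\pi T_i^{(|\pi|)}(W_i)\prod_{I\in\pi}D^{|I|}W_i,\tag{4.3}$$
where $\pi$ runs over the set partitions of $\{1,\dots,m\}$. Here $\pi$ records which marks lie in the same component. Given $\pi$, the marked components are independent. They are also independent of the tree of level $i$, which carries $|\pi|$ distinct marks.

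Second, write $T=T_i(x)$ with $x=W_i$, and drop the index $i$. For $k$ distinct marks in this tree,
$$\kappa\,T^{(k)}=\sum_{|\pi|\ge2}x\phi^{(|\pi|)}(T)\prod_{I\in\pi}T^{(|I|)}+k\,(T/x)^{(k-1)}.\tag{4.4}$$
Follow the marks from the root up to the first vertex that is marked or at which they separate, and call this path a *stem*. Each step along it contributes the factor $x\phi'(T)=1-\kappa$. The two terms on the right of (4.4) describe an unmarked and a marked endpoint.

Iterating, the subtree spanned by the root and $v_1,\dots,v_m$ consists of a bounded number of stems and single edges. The combinatorial choices made along the way form its *skeleton*, which takes finitely many values. Given the skeleton, the stem lengths are independent. A stem of level $i$ has length $l\ge0$ with probability $\kappa_i(1-\kappa_i)^l$.

Let $\mathcal E$ be the event $(v_1|v_2)>(v_1|v_3)$.

**Lemma 4.1.** *We have $\mathbf P_{3,z}(\mathcal E)\cdot DF\cdot D^3F\le4^d(D^2F)^2$.*

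*Proof.* Under $\mathbf P_{1,z}$, let $Y_k$ count the vertices $w$ with $(v_1|w)=k$. Then
$$\mathbf P_{3,z}(\mathcal E)\,D^3F=DF\cdot\mathbf E_{1,z}\Big[\sum_{k<k'}Y_kY_{k'}\Big].$$
Let $J$ be the level of $v_1$. The path to $v_1$ has one stem in each of the levels $1,\dots,J$. Given $J$ and the stem lengths, the $Y_k$ are independent. The law of $Y_k$ depends only on the level of the $k$-th vertex of the path, and on whether the path stays in that level, leaves it, or ends there.

A geometric variable $L$ satisfies $\mathbb E[L(L-1)]=2\mathbb E[L]^2$. Hence
$$\mathbf E_{1,z}\Big[\sum_{k<k'}Y_kY_{k'}\,\Big|\,J\Big]\le\mathbf E_{1,z}\Big[\sum_kY_k\,\Big|\,J\Big]^2.$$
The last $Y_k$ has conditional mean $\ell_J\le g$. The conditional mean of the sum of the others increases with $J$. Since
$$\mathbf P_{1,z}(J=d)=\prod_{i=2}^d\frac{\ell_i}{1+\ell_i}\ge2^{1-d},$$
that mean is at most $2^{d-1}g$. So the right side of the previous inequality is at most $4^dg^2$. ∎

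### 4.2. Limits near the singularity

Let $z_j\to\rho$ from below, let $g_j\to\infty$ and $h_j\to\infty$, and put $z_j(t)=z_je^{-t/g_j}$. We call these sequences *admissible* if, for all $i\le d$ and $t>0$,
$$\frac{DF_i(z_j(t))}{DF_i(z_j)}\to\lambda_i(t)>0,\qquad h_j\kappa_i(z_j)\to c_i\in(0,\infty],\tag{4.5}$$
where $\lambda_1$ is not constant and some $c_i$ is finite. The ratios in (4.5) are completely monotone in $t$, so they converge with all derivatives on $(0,\infty)$.

Put $\lambda_{d+1}=1$. For $2\le i\le d+1$, the ratio formed with $DW_{i-1}=z(F_i+DF_i)$ also tends to $\lambda_i$. Indeed, either $DF_i(\rho-)=\infty$, or both limits equal $1$. By (4.1) it follows that
$$\kappa_i(z_j(t))/\kappa_i(z_j)\to\chi_i(t):=\lambda_{i+1}(t)/\lambda_i(t)\ge1,$$
again with all derivatives. In particular, $\chi_i$ is nondecreasing.

**Lemma 4.2.** *The function $(\chi_i^2)'/\lambda_{i+1}$ is nonincreasing. In particular $\chi_i^2$ is concave. Moreover, $\int_1^t\lambda_1\ge ct^{2^{-d}}$ for some $c>0$ and all large $t$.*

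*Proof.* If $\kappa_i(\rho-)>0$, then $\chi_i=1$. Otherwise, regard $\kappa=\kappa_i$ as a function of $x=W_i$. Then
$$-\kappa\,\frac{d\kappa}{dx}=\kappa\phi'(T)+T\phi''(T).$$
The first term tends to zero, since $\phi'(T)\le1/x$. The second is increasing in $x$ and bounded away from zero. Thus $\frac{d}{dt}\kappa_i(z_j(t))^2$ divided by $DW_i(z_j(t))$ is nonincreasing in $t$, up to a factor $1+o(1)$. Passing to the limit gives the first claim.

Let $\Phi_i(t)=\int_1^t\lambda_i$. The first claim gives $\chi_i^2\le C(1+\Phi_{i+1})$ for $t\ge1$. Therefore
$$\Phi_i(t)=\int_1^t\lambda_{i+1}/\chi_i\ge c\big(\sqrt{1+\Phi_{i+1}(t)}-1\big).$$
Now iterate, starting from $\Phi_{d+1}=t-1$. ∎

Along admissible sequences we call level $i$ *visible* if $c_i<\infty$. Let $i_1<\dots<i_r$ be the visible levels, and put
$$R_l=c_{i_l}\chi_{i_l},\qquad x_l=R_l'/R_l\quad(1\le l\le r),\qquad y_l=\sum_{i_l<i<i_{l+1}}\chi_i'/\chi_i\quad(0\le l\le r),$$
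where $i_0=0$ and $i_{r+1}=d+1$. Then $\Lambda:=-\lambda_1'/\lambda_1=\sum_lx_l+\sum_ly_l$. We call the collection of functions $(R_1,\dots,R_r;y_0,\dots,y_r)$ the *profile*.

Fix $t>0$ and put $\nu_{i,m}=(-1)^{m-1}\lambda_i^{(m-1)}(t)/\lambda_i(t)$. Define numbers $\tau_{i,k}$, and for visible $i$ numbers $\omega_{i,k}$ with $k\ge2$, by the triangular systems
$$\nu_{i,m}=\sum_\pi\tau_{i,|\pi|}\prod_{I\in\pi}\nu_{i+1,|I|},\qquad\tau_{i,k}=\sum_{|\pi|\ge2}\omega_{i,|\pi|}\prod_{I\in\pi}\tau_{i,|I|}.\tag{4.6}$$
In particular, $\tau_{i,1}=1$ and $\tau_{i,2}=\chi_i'/\chi_i$, and $\omega_{i_l,2}=x_l$.

We define a *limit skeleton* recursively, starting with the set $\{1,\dots,m\}$ at level $1$. A set at level $i\le i_r$ is split by a partition $\pi$, and each block continues at level $i+1$. The weights are as follows.

- If $i$ is not visible, the split is a vertex with $|\pi|$ children. It has weight $\tau_{i,|\pi|}$ and no length.
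- If $i=i_l$, the split is a planted tree whose leaves are the blocks of $\pi$ and whose inner vertices have outdegree at least $2$. An inner vertex of outdegree $k$ has weight $\omega_{i,k}$. The edges, again called stems, have independent exponential lengths of rate $R_l(t)$.
- A block $I$ arriving at level $i_r+1$ is collapsed to one point and has weight $\nu_{i_r+1,|I|}$.

By (4.6), the products of these weights sum to $\nu_{1,m}>0$. The proof below shows that they are nonnegative. Let $Q_{m,t}$ be the law of the distance matrix of a limit skeleton drawn proportionally to its weight.

**Proposition 4.3.** *Under $\mathbf P_{m,z_j(t)}$, the distance matrix of the root and the marks, divided by $h_j$, converges in law to $Q_{m,t}$. This law depends only on $m$, $t$ and the profile.*

*Proof.* Evaluate all series at $z_j(t)$. Both $D^mF_i/(g_j^{m-1}DF_i)$ and the same ratio for $W_{i-1}$ tend to $\nu_{i,m}$. Divide (4.3) by $g_j^{m-1}DF_i$. Induction on $m$ gives
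$$\frac{T_i^{(k)}(W_i)}{T_i'(W_i)}\Big(\frac{DW_i}{g_j}\Big)^{k-1}\to\tau_{i,k}.$$

On a visible level we have $T'=\phi(T)/\kappa\to\infty$. For $k\ge2$, the last term of (4.4) is at most $kT^{(k-1)}/x$, whereas the sum is at least $x\phi''(T)T'T^{(k-1)}$. So the last term is negligible, and induction on $k$ gives
$$\frac{W_i\phi_i^{(k)}(F_i)}{\kappa_i}\Big(\frac{DF_i}{g_j}\Big)^{k-1}\to\omega_{i,k}.$$

For $i<i_r$ we have $DF_{i+1}(\rho-)=\infty$, hence $D^mW_i\sim zD^mF_{i+1}$ for all $m\ge1$. So with high probability no mark lies on the root of a component of such a level. The skeleton probabilities therefore converge to those of the limit skeletons. After division by $h_j$, a stem of level $i_l$ becomes exponential of rate $R_l(t)$, while all other stems and single edges vanish. This proves the convergence.

Now consider a maximal run $i,\dots,i'-1$ of levels that are not visible, with $i'\le i_r$. It has no length, so we may contract it and sum over its inner structure. A resulting vertex with $k$ children has a weight $\bar\tau_k$, and
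$$\nu_{i,m}=\sum_\pi\bar\tau_{|\pi|}\prod_{I\in\pi}\nu_{i',|I|}.$$
Thus $\bar\tau_k$ is determined by $\nu_{i,\cdot}$ and $\nu_{i',\cdot}$. Consequently $Q_{m,t}$ depends only on the rates $R_l(t)$ and on the $\nu_{i,\cdot}$ with $i\in\{1\}\cup\{i_l,i_l+1:l\le r\}$. For these $i$, the function $-\lambda_i'/\lambda_i$ is a partial sum of the $x_l$ and $y_l$. It is therefore determined by the profile, and so is $\nu_{i,\cdot}$. ∎

We record the case $m=2$. Let $\mathcal H_{l,l'}$ be the law of a sum of independent exponentials of rates $R_l(t),\dots,R_{l'}(t)$. It equals $\delta_0$ if $l>l'$. Under $Q_{2,t}$, the lengths of the root edge and of the two pendant edges have the law
$$\sum_{l=1}^r\frac{x_l}{\Lambda}\,\mathcal H_{1,l}\otimes\mathcal H_{l,r}\otimes\mathcal H_{l,r}+\sum_{l=0}^r\frac{y_l}{\Lambda}\,\mathcal H_{1,l}\otimes\mathcal H_{l+1,r}\otimes\mathcal H_{l+1,r}.\tag{4.7}$$

## 5. Classification of the scaling limits

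Throughout this section we assume the hypotheses of Theorem 1.1.

### 5.1. Compactness

**Lemma 5.1.** *We have $\rho>0$ and $h(z)\to\infty$ as $z\uparrow\rho$. In particular $DF(\rho-)=\infty$. Moreover, $DF\cdot D^3F\le C(D^2F)^2$ on $[\rho/2,\rho)$.*

*Proof.* Two samples from $X$ are arbitrarily close with positive probability, whereas distinct vertices of $\mathsf T_n$ are at distance at least $1$. Hence $b_n\to\infty$.

Distinct points $v,w$ in the support of $X$ satisfy $(v|v)+(w|w)>2(v|w)$. So we may assume $(v|v)>(v|w)$. Taking $v_1,v_2$ near $v$ and $v_3$ near $w$ shows that $\mathcal E$ has positive probability in $X$. Hence, for some $0<\varepsilon<1/3$ and all large $n$, it has probability at least $3\varepsilon$ in $\mathsf T_n$.

Call an edge *balanced* if both of its sides have at least $\varepsilon n$ vertices. On $\mathcal E$, some edge separates $v_1,v_2$ from $v_3$ and the root. If no edge is balanced, one of two things happens.

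- The mark $v_2$ lies in the largest subtree of descendants that contains $v_1$ and has fewer than $\varepsilon n$ vertices.
- The mark $v_3$ lies on the root side of an edge whose root side has fewer than $\varepsilon n$ vertices. Such root sides are nested.

Each has probability at most $\varepsilon$. So a balanced edge exists with probability at least $\varepsilon$.

Cut such an edge, and let $i$ be the level of its upper endpoint. Prepend a path of $i-1$ vertices to the upper part. In the lower part, fill the gap with a path of $d-i+1$ vertices. This produces two supertrees and changes the product of the weights by a constant factor. Each pair arises in $O(n)$ ways. Summing over the sizes gives
$$u_n\le Cn^2\max\{u_ku_{k'}:k+k'=n+d,\ \ k,k'\ge\varepsilon n\}.$$

Fix $\theta>0$ and put $q_n=n^3u_n\theta^n$. For all large $n$ we get $q_n\le\max q_kq_{k'}$ over the same range, in which $k,k'<n$. Suppose that $n_1$ is large and that $q_k\le A^{k-d}$ for all $k\in[\varepsilon n_1,n_1]$. By induction, this bound then holds for all larger $k$.

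Taking $A$ large shows $\rho>0$, and thus $\rho<\infty$ by Section 4.1. Now take $\theta=\rho$. If $q_n\to0$, we could choose $A<1$, which contradicts the definition of $\rho$. Hence $D^3F(\rho-)=\infty$.

It follows that under $\mathbf P_{3,z}$ the size $n$ tends to infinity in probability as $z\uparrow\rho$. The height of $v_1$ is then at least a constant multiple of $b_n$ with probability bounded below. By Section 4.1 it is also $O_p(h(z))$. So $h(z)\to\infty$, and $DF(\rho-)=\infty$ by (4.2). Finally, $\mathbf P_{3,z}(\mathcal E)$ is bounded below near $\rho$, so the last claim follows from Lemma 4.1. ∎

**Lemma 5.2.** *Every sequence $z_j\to\rho$ from below has a subsequence that is admissible with $g_j=g(z_j)$ and $h_j=h(z_j)$, and along which the following holds. Under $\mathbf P_{1,z_j}$, with $n$ denoting the size,*
$$(n/g_j,\ b_n/h_j)\xrightarrow{d}(M,B),\qquad\mathbb E[M]=1,\qquad0<B<\infty.$$
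*Let $\mathbb E_{m,t}$ denote expectation after tilting the law of $(M,B)$ by $M^{m-1}e^{-tM}$. Then*
$$Q_{m,t}\ \text{ is the law of }\ B\cdot X_m,\tag{5.1}$$
*where $B$ has the tilted law and is independent of $X_m$. For at least one such sequence, $x_l(t)>0$ for all $l$ and all $t>0$.*

*Proof.* By Lemma 5.1, $n/g_j$ has mean one and bounded second moment. So we may assume that the pair converges in $[0,\infty)\times[0,\infty]$, with $\mathbb E[M]=1$ and $\lambda_1(t)=\mathbb E[e^{-tM}]$. Helly's theorem gives the other limits in (4.5) along a further subsequence. They are positive because $\lambda_i\le\lambda_{i+1}$, which holds since $DF_i/DW_i=T_i'(W_i)$ increases in $z$.

Under $\mathbf P_{m,z_j(t)}$, the pair converges to the tilted law and $n\to\infty$ in probability. Thus the distance matrix divided by $b_n$ converges to $X_m$, independently of the pair. Compare this with Proposition 4.3 for $m=1$. Under $Q_{1,t}$ the height of the mark lies in $(0,\infty)$, and in $X$ it is positive with positive probability. This forces $0<B<\infty$, and (5.1) follows.

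For the last claim, Lemma 5.1 gives $D\log D^2F\le C\,D\log DF$. So $D^2F$ is bounded by a power of $DF$, and hence by a power of $h$. Choose $\delta>0$ such that $h/(D^2F)^\delta\to\infty$. Choose $z_j\uparrow\rho$ such that this function attains its maximum over $[\rho/2,z_j]$ at $z_j$. Then
$$\frac1{R_l(t)}\le\limsup_j\frac{h(z_j(t))}{h(z_j)}\le|\lambda_1'(t)|^\delta,$$
and the right side tends to zero as $t\to\infty$. So $R_l^2$ is unbounded. It is also concave, by Lemma 4.2, so its derivative is positive. ∎

We call the subsequences provided by Lemma 5.2 *good*, and *branching* if they also have the last property. By (5.1), $\mathbb E_{m,t}[B^p]<\infty$ for all $p\ge0$, since $Q_{m,t}$ has finite moments.

### 5.2. A short pendant edge reveals the last visible level

**Lemma 5.3.** *There are functions $K_m:[0,\infty)\to(0,\infty)$, $m\ge2$, depending only on the law of $X$, such that along every good sequence*
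$$\mathbb E_{m,t}\big[(R_r(t)B)^p\big]=K_m(p)\qquad(t>0,\ p\ge0).\tag{5.2}$$
*Moreover, $\limsup_{m\to\infty}K_m(2)/K_m(1)^2\le1$.*

*Proof.* Let $e_k$ be the length of the pendant edge of $v_k$, that is, its distance from the subtree spanned by the root and the other marks. Let $\mathcal A$ be the event that all $e_k$ are positive and that the pendant edge of $v_m$ starts at the last common ancestor of all marks. For $q\ge1$ and $\delta>0$, put
$$G_{\delta,q}=\mathbf 1_{\mathcal A}\;e_m^{\delta-1}\,(e_1\cdots e_{m-1})^{q/(m-1)}.$$
This is a Borel function of the distance matrix, homogeneous of degree $q-1+\delta$. By (5.1),
$$Q_{m,t}[G_{\delta,q}]=\mathbb E_{m,t}[B^{q-1+\delta}]\;\mathbb E[G_{\delta,q}(X_m)].\tag{5.3}$$

Condition on a limit skeleton in $\mathcal A$. The pendant edges are then independent sums of stems. As $\delta\downarrow0$, the quantity $\delta\,\mathbb E[e_m^{\delta-1}]$ tends to the density of $e_m$ at zero. This density is $R_r(t)$ if $e_m$ is a single stem, and zero otherwise.

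If $e_m$ is a single stem, then all stems beyond the last common ancestor belong to the last visible level. In that case $e_1,\dots,e_{m-1}$ are single stems of rate $R_r(t)$ as well. Hence
$$\lim_{\delta\downarrow0}\delta\,Q_{m,t}[G_{\delta,q}]=\Theta_m(t)\,\Gamma\Big(1+\frac q{m-1}\Big)^{m-1}R_r(t)^{-q},\tag{5.4}$$
where $\Theta_m(t)\ge0$ does not depend on $q$.

Along a branching sequence we have $\Theta_m(t)>0$. Indeed, a binary skeleton whose branch points all lie in the last visible level has weight $x_r^{m-1}>0$. By (5.3), the limit
$$J_m(q)=\lim_{\delta\downarrow0}\delta\,\mathbb E[G_{\delta,q}(X_m)]$$
therefore exists in $(0,\infty)$. It depends only on the law of $X$. So by (5.3) again, $\Theta_m(t)>0$ along every good sequence.

Dividing the resulting identity for $q=p+1$ by the one for $q=1$ gives (5.2), with
$$K_m(p)=\frac{J_m(1)}{J_m(p+1)}\left(\frac{\Gamma(1+\frac{p+1}{m-1})}{\Gamma(1+\frac1{m-1})}\right)^{m-1}.$$
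The Cauchy–Schwarz inequality gives $J_m(2)^2\le J_m(1)J_m(3)$. Thus
$$\frac{K_m(2)}{K_m(1)^2}\le\left(\frac{\Gamma(1+\frac1{m-1})\,\Gamma(1+\frac3{m-1})}{\Gamma(1+\frac2{m-1})^2}\right)^{m-1}=1+O(1/m).\qquad∎$$

### 5.3. Power laws

**Lemma 5.4.** *There are constants $s\in(0,1/2]$ and $\alpha\in[2^{-d},1)$, depending only on the law of $X$, with the following property. Put $t_0=1-\alpha$. Along every good sequence there are $c,c'>0$ such that*
$$\lambda_1(t)=(1+t/t_0)^{\alpha-1},\qquad R_r(t)=c\,(t+t_0)^s,\qquad B=c'M^s\ \text{ almost surely}.$$

*Proof.* Write $R=R_r$ and $x=x_r$. Put $\Psi(t,p)=\mathbb E[Me^{-tM}B^p]$ and $U=\Psi(\cdot,0)=-\lambda_1'$. Then (5.2) reads
$$\partial_t^{m-2}\Psi(t,p)=U^{(m-2)}(t)\,R(t)^{-p}K_m(p).$$
Comparing $m=2$ with $m=3$ gives
$$K_3(p)/K_2(p)=1+p\,xU/|U'|.$$
So $xU/|U'|$ is a constant determined by $X$. It is positive, as a branching sequence shows. Call it $1/\vartheta$. Then $U$ is proportional to $R^{-\vartheta}$, and $\Psi(t,p)$ is proportional to $K_2(p)R^{-\vartheta-p}$. The case $m=4$ now gives
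$$\frac{K_4(p)}{K_2(p)}=\Big(1+\frac p\vartheta\Big)\Big(1+\frac{p\,x^2}{\vartheta x^2-x'}\Big).$$
So $x'/x^2$ is also a constant determined by $X$. It is at most $-2$, because $R^2$ is concave. Call it $-1/s$.

Integrating, $x=s/(t+t_0)$ and $R=c(t+t_0)^s$ for some $t_0\ge0$. Hence $U$ is proportional to $(t+t_0)^{\alpha-2}$, where $\alpha=2-s\vartheta$. Since $U(0+)=\mathbb E[M]=1$, we have $t_0>0$.

We also have $\lambda_1\le1/\chi_{i_r}\to0$ as $t\to\infty$. It follows that $\alpha<1$, that $\lambda_1=(1+t/t_0)^{\alpha-1}$, and that $t_0=1-\alpha$. Lemma 4.2 gives $\alpha\ge2^{-d}$. In particular, $M$ has a gamma law.

As a function of $t$, $\Psi(t,p)$ is a multiple of $(t+t_0)^{\alpha-2-sp}$. Inverting this Laplace transform gives
$$\mathbb E[B^p\mid M]=L(p)\,M^{sp}$$
for constants $L(p)$. Consequently, for every $m\ge2$,
$$\frac{K_m(2)}{K_m(1)^2}=\frac{L(2)}{L(1)^2}\cdot\frac{\mathbb E_{m,t}[M^{2s}]}{\mathbb E_{m,t}[M^s]^2}\ge\frac{L(2)}{L(1)^2}.$$
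Lemma 5.3 yields $L(2)\le L(1)^2$. So the conditional variance of $B$ given $M$ vanishes. ∎

**Lemma 5.5.** *Along a branching sequence there are constants $\bar c_l>0$ and $\upsilon_l\ge0$ such that*
$$R_l(t)=\bar c_l\,(t+t_0)^s\quad(1\le l\le r),\qquad y_l(t)=\frac{\upsilon_l}{t+t_0}\quad(0\le l\le r).$$

*Proof.* Under the tilt defining $\mathbb E_{2,t}$, the variable $M$ is gamma with shape $2-\alpha$ and rate $t+t_0$. By (5.1) and Lemma 5.4, the law (4.7) therefore becomes independent of $t$ once all lengths are multiplied by $(t+t_0)^s$.

By (4.7), the height of $v_1$ has the Laplace transform
$$q\longmapsto\prod_{l=1}^r\frac{R_l}{R_l+q}\cdot\Big(\sum_{l=0}^r\frac{y_l}\Lambda+\sum_{l=1}^r\frac{x_l}\Lambda\,\frac{R_l}{R_l+q}\Big).$$
All $x_l$ are positive, so both factors have a pole at each $-R_l$, and there are no other poles. Hence the finite set $\{R_l(t)(t+t_0)^{-s}:l\le r\}$ does not depend on $t$. By continuity, each $R_l(t)(t+t_0)^{-s}$ is constant. In particular, $x_l/\Lambda=s/(1-\alpha)$.

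The pendant edge of $v_1$ has the law
$$\sum_{l=1}^r\frac{x_l+y_{l-1}}\Lambda\,\mathcal H_{l,r}+\frac{y_r}\Lambda\,\delta_0.$$
After the rescaling, the measures $\mathcal H_{1,r},\dots,\mathcal H_{r,r},\delta_0$ no longer depend on $t$. They are linearly independent, since their Laplace transforms have different polynomial orders at infinity. So each $y_l/\Lambda$ is constant. As $\Lambda=(1-\alpha)/(t+t_0)$, the claim follows. ∎

### 5.4. Identification of the limit

*Proof of Theorem 1.1.* Take a branching sequence, and put
$$\beta_l=\alpha+\upsilon_0+\dots+\upsilon_{l-1}+(l-1)s.$$
By Lemmas 5.4 and 5.5, $\lambda_{i_l}$ is a multiple of $(t+t_0)^{\beta_l-1}$ and $\lambda_{i_l+1}$ is a multiple of $(t+t_0)^{\beta_l+s-1}$. Moreover, $\beta_r+s+\upsilon_r=1$. Lemma 4.2 says that $(t+t_0)^{s-\beta_l}$ is nonincreasing, so $s\le\beta_l$.

The intervals $[\beta_l,\beta_l+s]$ lie in $[\alpha,1]$ and do not overlap. Subdivide the rest of $[\alpha,1]$ into intervals shorter than $\min(s,\alpha)$. The endpoints of all these intervals form exponents $\alpha=\alpha_1<\dots<\alpha_{d'+1}=1$ satisfying (1.2). The largest gap is $s$, and it is attained exactly by the $r\le d$ intervals $[\beta_l,\beta_l+s]$.

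Let $\mathcal C$ be the cascade with these exponents in which the $l$-th visible level $i$ has $\eta_i=La_i/\bar c_l$. Here $L$ is a constant so large that these numbers are at least $2$. Consider the $d'$-dimensional supertrees with the weights (3.4) that converge to $\mathcal C$. For them, (3.1), the monotone density theorem and (4.1) give, as $u\downarrow0$,
$$DF_i(e^{-u})\sim\alpha_iA_i\,u^{\alpha_i-1},\qquad\kappa_i(e^{-u})\sim a_i\,\frac{A_{i+1}}{A_i}\,u^{s_i}.$$
So in this model the sequences $z_j=e^{-t_0/j}$, $g_j=j$ and $h_j=Lj^s$ are admissible. They have the same function $\lambda_1$ and the same profile as our branching sequence. By Proposition 4.3, they have the same laws $Q_{m,t}$.

In this model, Theorem 1.2 and the argument for (5.1) show that $Q_{m,t}$ is the law of $L^{-1}M^s$ times an independent copy of the distance matrix of $\mathcal C$. In the original model, $Q_{m,t}$ is the law of $c'M^sX_m$. In both cases $M$ is gamma with shape $m-\alpha$ and rate $t+t_0$.

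The matrices are almost surely nonzero, and the characteristic function of $s\log M$ has no zeros. Passing to polar coordinates and taking Fourier transforms in the logarithm of the norm, we may cancel the factor $M^s$. Thus $X$ and $(c'L)^{-1}\mathcal C$ have the same distance matrix laws for all $m$. This proves the theorem. ∎

*Proof of Theorem 1.3.* The bounds on $\rho$ and on $\alpha_1=\alpha$ are contained in Lemmas 5.1 and 5.4. The claim about $b_n$ follows because every sequence tending to $\rho$ has a good subsequence, along which $B=c'M^s$ with $M>0$.

The map $z\mapsto ze^{-1/g(z)}$ is continuous and tends to $\rho$ as $z\uparrow\rho$. So every sequence tending to $\rho$ from below is eventually of the form $z_j(1)$. Lemma 5.4 then gives
$$\frac{DF\cdot D^3F}{(D^2F)^2}\longrightarrow\frac{\lambda_1(1)\lambda_1''(1)}{\lambda_1'(1)^2}=1+\frac1{1-\alpha}\qquad(z\uparrow\rho).$$
With $z=\rho e^{-u}$, this says that $\frac{d}{du}(1/g)\to1/(1-\alpha)$ as $u\downarrow0$. Since $1/g\to0$, we obtain $ug\to1-\alpha$.

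Therefore $DF(\rho e^{-u})$ varies regularly at $u=0$ with index $\alpha-1$. Hence $F(\rho)-F(\rho e^{-u})$ varies regularly with index $\alpha\in(0,1)$. Karamata's Tauberian theorem [5, Cor. 8.1.7] completes the proof. ∎

## 6. The phase diagram

### 6.1. Two-dimensional supertrees

For $d=2$, Theorem 1.2 has three phases.

- If $a_2+1/a_1>2$, only the second level is visible. The limit is the bouquet of $a_2$-stable trees found in [22].
- If $a_2+1/a_1<2$, only the first level is visible, and $s=(1-1/a_1)/a_2$. The limit is a randomly rescaled $a_1$-stable tree. Its measure is purely atomic, with $\mathrm{PD}(1/a_2,-1/(a_1a_2))$ masses placed at independent random leaves. The first level determines all distances, although it contains a vanishing fraction of the vertices.
- If $a_2+1/a_1=2$, both levels are visible. The limit is an $a_1$-stable tree with a dense family of $a_2$-stable trees grafted onto its leaves. For example, $a_1=2$ and $a_2=3/2$ give a Brownian tree carrying $3/2$-stable trees, at scale $n^{1/3}$.

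### 6.2. Restrictions valid for all weights

In a stable cascade, the $l$-th visible level starts at an exponent of at least $ls$. Hence its stable index is at most $1+1/l$, and a limit with $r$ visible levels has $s\le1/(r+1)$. These bounds are attained by $a_i=1+1/i$, for which all $d$ levels are visible at scale $n^{1/(d+1)}$.

In particular, $s=1/2$ forces the last level to be Brownian and the only visible one. By the concatenation identity [22, Lem. 3.3], the limit is then a multiple of the Brownian tree or of $\mathcal S(1/2,-\alpha_1,1/2,L_{\mathrm{Brownian}})$. So these are the only limits with $s=1/2$, whatever the weights. Among them, Kemp's binary supertrees attain the smallest value $\alpha_1=2^{-d}$ allowed by Theorem 1.3.

Finally, [22] describes a mixture phase for superstructures built from looptrees, in which the limit is a circle with some probability and a point otherwise. Theorem 1.1 shows that simply generated supertrees have no such phase: if the mass of the limit is spread out with positive probability, then the limit is a single stable cascade.
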